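\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bdy}{\partial}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Infinitely many geometric triangulations, without passing to a cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

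\begin{abstract}
We prove that every orientable cusped hyperbolic $3$--manifold admits infinitely many geometric ideal triangulations, provided the tetrahedra are allowed to spin about one simple closed geodesic. No finite cover is needed, and the theorem applies to manifolds with a single cusp, such as knot complements. We deform the Epstein--Penner decomposition using heights that are invariant only up to linear functions. Either the deformation produces infinitely many unspun triangulations, or some polyhedra merge into a convex solid torus, which then supports infinitely many spun ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{cusped} hyperbolic $3$--manifold, meaning that $M$ is complete, noncompact, and of finite volume. A \emph{geometric ideal triangulation} cuts $M$ into finitely many hyperbolic ideal tetrahedra, none of them flat. Thurston's theory of Dehn filling \cite{Thurston} also produces geometric triangulations that are \emph{spun} about a simple closed geodesic $\gamma$. Here the tetrahedra fill $M \setminus \gamma$, and some of their tips spiral onto $\gamma$. Such a triangulation amounts to a solution of the gluing equations for $M \setminus \gamma$, with all shapes in the upper half-plane, whose metric completion is $M$. These are the \emph{positive spun triangulations} of \cite{FPS}. Our triangulations are unspun unless we say otherwise.

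Futer, Hamilton, and Hoffman proposed that geometric triangulations are always abundant.

\begin{conj}[{\cite[Conjecture 1.1(2)]{FHH}}]\label{Conj:Infinite}
Every cusped hyperbolic $3$--manifold admits infinitely many geometric ideal triangulations.
\end{conj}

For decades it was not known that there is even one. Luo, Schleimer, and Tillmann found one in a finite cover \cite{LST}, and Ge recently found one in every cusped manifold \cite{Ge}. Much less is known about Conjecture~\ref{Conj:Infinite}. Dadd and Duan verified it for the figure--$8$ knot complement, leaving open the case of its sister \cite{DaddDuan}. Basak, Saha, and Trivedi describe infinite families for some twist knots \cite{BST}. The main theorem of \cite{FHH} applies to every $M$, but its triangulations live in a finite cover of uncontrolled degree. One difficulty is that local moves may be unavailable: Benway found infinitely many manifolds whose canonical triangulation admits no geometric $2$--$3$ or $3$--$2$ move \cite{Benway}.

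Our main result removes the cover, at the price of spinning about at most one geodesic.

\begin{thm}\label{Thm:Main}
Let $M$ be an orientable cusped hyperbolic $3$--manifold. Then at least one of the following holds.
\begin{enumerate}[$(1)$]
\item $M$ admits infinitely many geometric ideal triangulations.
\item $M$ has one cusp, and contains a simple closed geodesic $\gamma$ such that $M$ admits infinitely many geometric ideal triangulations spun about $\gamma$.
\end{enumerate}
\end{thm}

The substance of the theorem is the case of one cusp, which includes all hyperbolic knot complements. In this case the Epstein--Penner decomposition is unique, and the basic device of \cite{FHH}, shrinking one cusp relative to the others, is not available.

Theorem~\ref{Thm:Main} proves Conjecture~\ref{Conj:Infinite} for all orientable manifolds if spun triangulations are counted. It does not settle the conjecture as stated, because we do not know whether conclusion (1) can fail. We do show that a failure would force a very particular structure.

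\begin{thm}\label{Thm:SolidTorus}
Let $M$ be an orientable cusped hyperbolic $3$--manifold with only finitely many geometric ideal triangulations. Then $M$ has one cusp, and can be cut along totally geodesic faces into convex pieces, exactly one of which is not an ideal polyhedron. That piece is a solid torus, and at most two of its faces are polygons.
\end{thm}

\subsection{Proof strategy}
The Epstein--Penner decomposition comes from giving height $1$ to every cusp vector in Minkowski space, and taking the concave envelope. Adding a linear function to the heights does not change the cells. So a height function that is invariant only \emph{up to linear functions} still determines an invariant decomposition. Section~\ref{Sec:Background} sets up this language.

In Section~\ref{Sec:Partitions}, we show that these generalized heights form a space of dimension at least $2$, even when $M$ has one cusp. We may therefore travel from the constant height $1$ to the constant height $-1$ without passing through $0$. The polyhedral decomposition cannot survive the whole trip. If there are only finitely many triangulations, then at the moment it fails, some polyhedra merge into a convex cell with infinite fundamental group. We then repeat the process inside the new cells, for as long as their space of heights has dimension at least $2$. In Section~\ref{Sec:SolidTorus}, an Euler characteristic count shows that the process can only stop at the solid torus of Theorem~\ref{Thm:SolidTorus}.

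It remains to retriangulate this solid torus in infinitely many ways, compatibly with the rest of $M$. The method depends on the rotation angle of the core $\gamma$. For irrational angles (Section~\ref{Sec:Irrational}), we let the heights grow exponentially along $\gamma$, and send the growth rate to $0$. For rational angles (Section~\ref{Sec:Rational}), we cut the solid torus into wedges, and find an infinite sequence of $2$--$3$ moves in one wedge.

\subsection{Related ideas}
Heights that agree across faces up to linear functions, and the count of them by Euler's formula, are due to Ge \cite{Ge} in the case of finite polyhedra. Our contribution is to extend this count to cells with infinite stabilizers, and to use it to \emph{produce} such cells. A height that is invariant up to linear functions determines a cocycle with values in $\R^{3,1}$. Concave envelopes of such data occur in the work of Mess \cite{Mess} and Bonsante \cite{Bonsante} on flat spacetimes. The balanced weights of Lemma~\ref{Lem:Weights} are a form of branched bending; see \cite{BartScannell, FillastreSeppi, Monroe}. The second dimension of heights on a one-cusped manifold corresponds to the cohomology class given by ``half lives, half dies,'' although our proof uses no cohomology. Convex ideal solid tori were studied by Gu\'eritaud and Schleimer \cite{GS}, and are called \emph{filled ananases} in \cite{FHH} when their boundary consists of two triangles. The moves in Lemma~\ref{Lem:Ladder} are loxodromic analogues of those in \cite{DaddDuan, FHH}.

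\section{Triangulations and polyhedral decompositions}\label{Sec:Background}

From now on, $M = \Hth/\Gamma$ is an orientable cusped hyperbolic $3$--manifold. An \emph{ideal polyhedron} is the convex hull of finitely many points of $\bdy \Hth$ that do not lie on one circle. Since $\Gamma$ is discrete and torsion-free, ideal polyhedra and ideal polygons have trivial stabilizers. So do edges joining two parabolic fixed points.

\begin{define}\label{Def:Decomposition}
A \emph{polyhedral decomposition} of $M$ is a $\Gamma$--invariant, locally finite, face-to-face tiling of $\Hth$ by finitely many orbits of ideal polyhedra, whose vertices are parabolic fixed points. Let $\gamma \subset M$ be an oriented simple closed geodesic. A polyhedral decomposition \emph{spun about $\gamma$} is defined in the same way, except that it tiles the complement of the lifts of $\gamma$, and the forward endpoints of these lifts are also vertices. In either case, a \emph{geometric triangulation} is a decomposition whose polyhedra are tetrahedra.
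\end{define}

\begin{rem}
We count triangulations as subsets of $M$, but counting combinatorial types gives the same theorem. Indeed, the dihedral angles of a spun triangulation form an angle structure, so $M \setminus \gamma$ is hyperbolic (see \cite{FG}). Thus $M$ and $M \setminus \gamma$ have finite mapping class groups, and a geometric triangulation is determined by its isotopy class. In particular, any infinite family contains triangulations with arbitrarily many tetrahedra.
\end{rem}

We view $\Hth$ as the hyperboloid in $\R^{3,1}$, and points of $\bdy \Hth$ as rays in the light cone. Functions on subsets of $\Hth$ are extended to be homogeneous of degree one.

\begin{define}\label{Def:Height}
A \emph{height} on a set $Z \subset \bdy \Hth$ is a real function on the corresponding rays, homogeneous of degree one. It is \emph{linear} if it is the restriction of a linear functional. A linear functional $L$ \emph{supports} a height $h$ if $L \geq h$ on $Z$. Its \emph{contact set} is the subset of $Z$ where $L = h$.
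\end{define}

Suppose that $Z$ is compact and not contained in a circle, and that $h$ is continuous. The convex hulls of contact sets are the projections of upper faces of the convex hull of the graph of $h$, taken over the Klein model. Hence they cover the interior of the hull of $Z$, and any two of them meet in a common face. Wherever they are locally finite, the $3$--dimensional ones tile the hull of $Z$. We call this tiling the \emph{subdivision by $h$}. It is trivial only if $h$ is linear. The subdivision that it induces on a face depends only on the restriction of $h$ to that face, and is unchanged if this restriction is scaled by a positive constant or altered by a linear height. See \cite[Chapter 2]{DRS} for finite $Z$.

A choice of horocusps in $M$ determines a \emph{cusp vector} on the ray of each parabolic fixed point. We fix such a choice, and let $\one$ be the $\Gamma$--invariant height that equals $1$ on every cusp vector. Epstein and Penner \cite{EP} proved that, for any choice of horocusps, the least concave extension of $\one$ is piecewise linear, and its maximal domains of linearity form a polyhedral decomposition of $M$.

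We will also compute in the upper half-space model. There one can choose a vector on the ray of each $z \in \C \cup \{\infty\}$ so that, regarding heights as functions of $z$, the linear heights are
\begin{equation}\label{Eqn:Linear}
L(z) = K|z|^2 + \xi \cdot z + c, \qquad L(\infty) = K,
\end{equation}
with $K, c \in \R$ and $\xi \in \R^2 = \C$. A height is invariant under $z \mapsto \lambda z$ precisely when $h(\lambda z) = |\lambda| h(z)$. It is continuous at $\infty$ when $h(z)/|z|^2 \to h(\infty)$. The \emph{shadow} of a subset of $\Hth$ is its vertical projection to $\C$.

We recall the proof of the next result, because we will reuse the count.

\begin{lem}[{Ge \cite[Section 3 and Theorem 5.2]{Ge}}]\label{Lem:Ge}
Every polyhedral decomposition of $M$, spun or not, can be subdivided into a geometric triangulation with the same vertices.
\end{lem}

\begin{proof}
Assign a height to one polyhedron in each orbit, modulo linear heights, and require agreement across every face, again modulo linear heights. A polyhedron with $v$ vertices gives $v-4$ unknowns, and a face $P$ with $|P|$ vertices gives $|P|-3$ equations. Charge half of these equations to each side of $P$. By Euler's formula, a polyhedron with $p$ faces has surplus
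\begin{equation}\label{Eqn:Ge}
(v - 4) - \tfrac12 \sum\nolimits_P (|P| - 3) = \tfrac12 (p - 4).
\end{equation}
So there is a nonzero solution unless every polyhedron is a tetrahedron. Subdividing by this solution gives a strictly finer decomposition. This can happen only finitely many times.
\end{proof}

\section{Convex partitions}\label{Sec:Partitions}

In this section we allow the cells of a decomposition to have infinite stabilizers. We bound the number of heights on such a decomposition from below (Proposition~\ref{Prop:Count}), and then use these heights to refine it (Proposition~\ref{Prop:Terminal}).

\begin{define}\label{Def:Partition}
Let $\TT$ be a geometric triangulation, and choose a $\Gamma$--invariant set of its triangles, called \emph{walls}. Suppose that every edge is of one of three types:
\begin{itemize}
\item \emph{interior}, if it lies in no wall;
\item \emph{flat}, if it lies in exactly two walls, which meet at angle $\pi$;
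\item \emph{corner}, if the walls cut its neighborhood into sectors of angle less than $\pi$.
\end{itemize}
The closures of the complementary regions of the walls in $\Hth$ are called \emph{cells}. The collection $\DD$ of cells is a \emph{convex partition}, and we say that $\TT$ \emph{subdivides} $\DD$. A \emph{face} of $\DD$ is a maximal union of walls joined along flat edges.
\end{define}

Cells are locally convex, hence convex, and every face is the common $2$--dimensional face of two cells. The \emph{vertices} of a cell $X$ are those of its tetrahedra. They are exactly the parabolic fixed points in the closure of $X$, so they do not depend on $\TT$. The \emph{link} of a vertex is the intersection of $X$ with a small horosphere about it, a convex subset of the Euclidean plane.

A cell or face is \emph{finite} if it has finitely many vertices, or equivalently if its stabilizer is trivial. By Lemma~\ref{Lem:Ge}, the convex partitions with only finite cells are exactly the polyhedral decompositions. At the other extreme is the \emph{trivial} partition, whose only cell is $\Hth$.

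\begin{example}\label{Exa:Sister}
The figure--$8$ knot complement and its sister are each layered from two regular ideal tetrahedra. Take as walls the two triangles of one pleated fiber. Then one edge is flat, and the other is a corner edge with angles $\frac{\pi}{3}, \frac{2\pi}{3}, \frac{\pi}{3}, \frac{2\pi}{3}$. There is one orbit of cells, with quotient a solid torus bounded by two ideal quadrilaterals.
\end{example}

\begin{lem}\label{Lem:Links}
If some cell has a noncompact link in a cusp $A$, then no corner edge has an end in $A$.
\end{lem}

\begin{proof}
The links tile a horosphere covering $\bdy A$. A noncompact link is invariant under a translation, so its boundary is a union of parallel lines. These lines meet no corner edge, since the angle along them is $\pi$. So the link across such a line contains the whole line, and is also noncompact. Continuing in this way accounts for every link.
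\end{proof}

\subsection{Counting heights}

\begin{define}\label{Def:HeightSpace}
A \emph{height on $\DD$} assigns to each cell a height on its vertices, modulo linear heights. The assignment must be $\Gamma$--equivariant, and adjacent cells must agree, modulo linear heights, on the vertices of their common face. Heights on $\DD$ form a vector space $H(\DD)$, which contains the class of $\one$.
\end{define}

A height on $\DD$ restricts to a height on any refinement of $\DD$.

Let $\TT$ subdivide $\DD$, and let $h \in H(\DD)$. On a cell $X$, extend a representative of $h$ by a linear functional $L_\tau$ on each tetrahedron $\tau \subset X$. If $\tau, \tau' \subset X$ share a triangle $F$, then
\[
L_\tau - L_{\tau'} = w_F \, \langle \, \cdot \, , \nu_F \rangle,
\]
where $\nu_F$ is the unit normal to $F$ pointing into $\tau'$. The \emph{weight} $w_F \in \R$ depends only on $h$ and $F$. For an edge $e$, set
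\[
R_e = \sum\nolimits_F w_F \, u_F.
\]
The sum is over the triangles around $e$ that are not walls, and $u_F$ is the unit normal to $e$ pointing into $F$. Thus $R_e$ is a parallel normal field along $e$.

\begin{lem}\label{Lem:Weights}
Taking weights identifies $H(\DD)$ with the space of $\Gamma$--invariant functions $w$, on the triangles that are not walls, such that
\begin{equation}\label{Eqn:Balance}
R_e = 0 \ \text{ at interior edges}, \qquad R_e \cdot n_e = 0 \ \text{ at flat edges}.
\end{equation}
Here $n_e$ is a unit normal to the face containing $e$.
\end{lem}

\begin{proof}
The interior of a cell is simply connected. So prescribed jumps $L_\tau - L_{\tau'}$ come from functionals $L_\tau$, unique up to a common summand, if and only if they add to zero around each interior edge. After rotating by a right angle about $e$, this is the condition $R_e = 0$. The $L_\tau$ then give a well-defined value at each vertex, because its link is connected.

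Two piecewise linear functions on a face differ by a linear function if and only if they bend equally across each flat edge $e$. The function coming from the cell on one side bends by $\sum w_F |u_F \cdot n_e|$, summed over the triangles on that side. The two sums agree exactly when $R_e \cdot n_e = 0$.
\end{proof}

Let $X$ be a cell with stabilizer $G$. Write $\chi(X)$ for the Euler characteristic of $\operatorname{int}(X)/G$, and $f(X)$ for that of the disjoint union of the open faces of $X$, modulo $G$. The \emph{surplus} of $X$ is
\[
\sigma(X) = \tfrac12 f(X) - 2 \chi(X).
\]
For a finite cell, this is the non-negative number in \eqref{Eqn:Ge}. Let $\sigma(\DD)$ be the sum of $\sigma(X)$ over the orbits of cells.

\begin{prop}\label{Prop:Count}
We have $\dim H(\DD) \geq \sigma(\DD) + \rho$, where $\rho = 2$ if $\DD$ is trivial, $\rho = 1$ if $\DD$ is nontrivial and some cusp meets no corner edge, and $\rho = 0$ otherwise.
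\end{prop}

\begin{proof}
In $M$, let $\TT$ have $n$ tetrahedra, hence $2n$ triangles and $n$ edges. Let there be $s$ walls, and $e_0, e_1, e_2$ interior, flat, and corner edges. Then
\[
\sum \tfrac12 f(X) = s - e_1, \qquad \sum \chi(X) = n - (2n - s) + e_0 = s - e_1 - e_2,
\]
so that
\begin{equation}\label{Eqn:Surplus}
\sigma(\DD) = 2e_2 + e_1 - s = (2n - s) - (2e_0 + e_1).
\end{equation}
The right side is the number of unknowns in \eqref{Eqn:Balance} minus the number of equations. It remains to find $\rho$ independent relations among the equations.

Suppose that a cusp $A$ meets no corner edge. Then the walls meet the torus $\bdy A$ in parallel closed geodesics, if at all. Let $\zeta \neq 0$ be a parallel vector field on $\bdy A$ perpendicular to these geodesics. If $\DD$ is trivial, any parallel field will do. Each segment of the triangulation of $\bdy A$ contributes opposite vectors to the sums $R_e$ at its two endpoints. Hence, for all weights,
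\[
\sum\nolimits_e R_e \cdot \zeta_e = 0,
\]
where $\zeta_e$ is the sum, over the ends of $e$ in $A$, of the parallel extension of $\zeta$ along $e$. At a flat edge, $\zeta_e$ is a multiple of $n_e$. So this identity is a linear relation among the equations \eqref{Eqn:Balance}, and it depends linearly on $\zeta$.

We claim that some $\zeta_e$ is nonzero. Otherwise, no edge has exactly one end in $A$, so a triangle with one vertex in $A$ has all three there. Let $t_1, t_2, t_3$ be the components of $\zeta$ normal to this triangle at its three vertices. Since $\zeta_e = 0$ along each side, $t_1 = -t_2 = t_3 = -t_1$. Thus $\zeta$ is parallel to every segment in the triangulation of $\bdy A$, which is absurd.
\end{proof}

\subsection{Refining a partition}
Say that $h \in H(\DD)$ is \emph{concave on $\TT$} if all its weights are non-negative. Its piecewise linear extension to the cone over each cell is then concave.

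In this situation, add to the walls all triangles of positive weight. The result is again a convex partition, denoted $\DD_h$. Indeed, at an interior edge, $R_e = 0$ forces the new walls to be absent, or two and opposite, or not contained in any half-space bounded by a plane through $e$. At a flat edge, $R_e \cdot n_e = 0$ forces new walls to appear on both sides or on neither. The cells of $\DD_h$ are the maximal domains of linearity in the cells of $\DD$, and $\DD_h \neq \DD$ unless $h = 0$.

\begin{define}
A height $h \in H(\DD)$ is \emph{good} if it is concave on some $\TT$, and the resulting partition $\DD_h$ has only finite cells. The partition $\DD$ is \emph{regular} if it has a good height.
\end{define}

By the Epstein--Penner theorem and Lemma~\ref{Lem:Ge}, the height $\one$ is good on the trivial partition.

\begin{lem}\label{Lem:Open}
The good heights form an open subset of $H(\DD)$.
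\end{lem}

\begin{proof}
Let $h$ be good, and let $h' \in H(\DD)$. Subdivide the finite cells of $\DD_h$ by $h'$, and then use Lemma~\ref{Lem:Ge} to obtain a triangulation $\TT'$. The weights of $h'$ are non-negative on the triangles of $\TT'$ interior to cells of $\DD_h$.

Now consider a triangle of $\TT'$ that lies in a face of $\DD_h$ but not in a face of $\DD$. Its weight is a linear function of $h'$, determined by the two adjacent tetrahedra, and is positive at $h' = h$. Modulo $\Gamma$, there are only finitely many possibilities for this pair of tetrahedra. So all these weights are positive when $h'$ is near $h$. Then $h'$ is concave on $\TT'$, and $\DD_{h'}$ refines $\DD_h$.
\end{proof}

\begin{lem}\label{Lem:MinusOne}
If $\DD$ has an infinite cell, then $-\one$ is not concave on any $\TT$. In particular, $\one \neq 0$ in $H(\DD)$.
\end{lem}

\begin{proof}
Let $g \neq 1$ stabilize a cell $X$, and let $\varphi$ be the piecewise linear extension of $-\one$ to $X$. It is negative and $g$--invariant. Suppose it is concave. If $x$ lies in a tetrahedron $\tau \subset X$, then $\varphi \leq L_\tau$ on $X$, so
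\[
2\varphi(x) = \varphi(gx) + \varphi(g^{-1}x) \leq L_\tau(gx + g^{-1}x).
\]
If $g$ is loxodromic with translation length $\ell$, take $x$ on its axis, which lies in $X$. Then $gx + g^{-1}x = 2\cosh(\ell)\, x$, and the right side is $2\cosh(\ell)\varphi(x) < 2 \varphi(x)$. If $g$ is parabolic, it fixes the cusp vector $v$ of a vertex of $X$, and we take $\tau$ to have this vertex. Then $gx + g^{-1}x = 2x + kv$ with $k > 0$, and the right side is $2\varphi(x) - k$. Both cases are contradictions.
\end{proof}

\begin{lem}\label{Lem:Limit}
Suppose $M$ has finitely many geometric triangulations. If $h \in H(\DD)$ is a limit of good heights, then $h$ is concave on some $\TT$, and $\DD_h$ is regular.
\end{lem}

\begin{proof}
Let $h_n \to h$ be good. After passing to a subsequence, one triangulation $\TT$ witnesses that every $h_n$ is good. Then $h$ is concave on $\TT$, and the restriction of $h_1$ to $\DD_h$ is good.
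\end{proof}

\begin{prop}\label{Prop:Terminal}
Suppose $M$ has finitely many geometric triangulations. Then every regular partition with an infinite cell has a refinement $\DD$ that has an infinite cell and satisfies $H(\DD) = \R \cdot \one$.
\end{prop}

\begin{proof}
There are only finitely many convex partitions of $M$. Among the regular refinements that have an infinite cell, choose a finest one, $\DD$. By Lemma~\ref{Lem:MinusOne}, it suffices to show that $\dim H(\DD) \leq 1$.

Suppose not. By Lemma~\ref{Lem:Open}, there is a good height that is not a multiple of $\one$. The segment from this height to $-\one$ misses $0$. By Lemmas~\ref{Lem:Open} and~\ref{Lem:MinusOne}, it has a first point $h$ that is not good. By Lemma~\ref{Lem:Limit}, the partition $\DD_h$ exists and is regular. It has an infinite cell because $h$ is not good, and it is strictly finer than $\DD$ because $h \neq 0$. This is a contradiction.
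\end{proof}

\section{Finding a solid torus}\label{Sec:SolidTorus}

The following is a more precise form of Theorem~\ref{Thm:SolidTorus}.

\begin{thm}\label{Thm:Structure}
Suppose $M$ has finitely many geometric triangulations. Then $M$ has one cusp, and has a convex partition $\DD$ with the following properties.
\begin{enumerate}[$(a)$]
\item $H(\DD) = \R \cdot \one$.
\item The infinite cells form a single orbit $\Gamma X$.
\item The stabilizer $G$ of $X$ is generated by a loxodromic $g$, whose axis projects to a simple closed geodesic $\gamma$.
\item $X$ has one or two $G$--orbits of finite faces. If $X$ has an infinite face, then $g$ has rotation angle $0$.
\end{enumerate}
\end{thm}

The proof occupies this section, and consists of four claims. Write $p(X)$ for the number of finite faces of a cell $X$, modulo its stabilizer.

\begin{claim}
$M$ has one cusp.
\end{claim}

\begin{proof}
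Suppose there are several cusps, and call one of them $A$. Let $h_t$ be the invariant height equal to $t$ on the cusp vectors of $A$, and to $1$ on the other cusp vectors. For $0 < t \leq 1$, this is the height $\one$ for a smaller choice of horocusp $A$, so it is good on the trivial partition. By Lemma~\ref{Lem:Limit}, the height $h_0$ defines a regular partition $\DD_0$.

On each cell of $\DD_0$, the concave extension of $h_0$ is a functional $L$ that supports $h_0$. Since $h_0 \geq 0$ and parabolic fixed points are dense, $L = -\langle \, \cdot \, , y \rangle$ for a nonzero $y$ in the closed future cone. The stabilizer of the cell fixes $y$, so it is trivial or parabolic. If the cell has a vertex $v$ over $A$, then $L(v) = 0$, so $y$ is a multiple of $v$. Two proportional functionals that both support $h_0$, and both touch it at a positive value, are equal. So all the tetrahedra at $v$ lie in one cell, which is infinite.

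Let $\DD$ be the refinement of $\DD_0$ given by Proposition~\ref{Prop:Terminal}. Each infinite cell $X$ of $\DD$ has parabolic stabilizer $G \cong \Z$ or $\Z^2$. Hence $\chi(X) = 0$, and the infinite faces of $X$ have annular quotients. Place the fixed point of $G$ at $\infty$. The other vertices of $X$ form a discrete subset of $\C$, so $X$ has a face on a hemisphere, and this face is finite. Thus $\sigma(X) = p(X)/2 > 0$. The link of $X$ at $\infty$ is noncompact, so $\rho \geq 1$ by Lemma~\ref{Lem:Links}. Now Proposition~\ref{Prop:Count} gives $\dim H(\DD) > 1$, a contradiction.
\end{proof}

Next, apply Proposition~\ref{Prop:Terminal} to the trivial partition. This gives a partition $\DD$ that has an infinite cell and satisfies (a). By Proposition~\ref{Prop:Count},
\begin{equation}\label{Eqn:Budget}
\sigma(\DD) + \rho \leq 1.
\end{equation}

\begin{claim}\label{Claim:Compact}
Every link of $\DD$ is a compact polygon.
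\end{claim}

\begin{proof}
Otherwise, since there is only one cusp, Lemma~\ref{Lem:Links} says that there are no corner edges. If $\DD$ is trivial, then $\sigma(\DD) = 0$ and $\rho = 2$. If not, the walls form a complete totally geodesic surface $S \subset M$ of finite area. Then \eqref{Eqn:Surplus} gives $\sigma(\DD) = e_1 - s = -\chi(S) \geq 1$, while $\rho = 1$. Both cases contradict \eqref{Eqn:Budget}.
\end{proof}

\begin{claim}\label{Claim:Cyclic}
Every infinite cell $X$ has a cyclic loxodromic stabilizer, and $\sigma(X) = p(X)/2$.
\end{claim}

\begin{proof}
Let $X$ be any cell, with stabilizer $G$. Truncating the vertices of $X/G$ gives a compact $3$--manifold $N$. Modulo $G$, let $X$ have $v$ vertices and $e$ edges. Write $f(X) = p(X) - k$, where $-k \leq 0$ is the total Euler characteristic of the infinite faces, and let $b$ be the total number of sides of these faces. By Claim~\ref{Claim:Compact},
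\[
2\chi(X) = \chi(\bdy N) = v - e + f(X), \qquad 3v \leq 2e, \qquad 3p(X) + b \leq 2e.
\]
Therefore
\[
\sigma(X) = e - v - \tfrac12 f(X) \geq \tfrac13 e - \tfrac12 p(X) + \tfrac12 k \geq \tfrac16 b + \tfrac12 k.
\]
Every face has at least one side, again by Claim~\ref{Claim:Compact}, and the faces of the cells cover each face in $M$ twice. So an infinite face $R$ in $M$ contributes at least $|\chi(R)| + \frac13$ to $\sigma(\DD)$. By \eqref{Eqn:Budget}, every infinite face has $\chi(R) = 0$. Thus $\sigma(X) = \frac12 p(X) - 2\chi(X)$ for every cell, and $0 \leq \sigma(X) \leq 1$.

Now let $X$ be infinite. Then $N$ is irreducible with infinite fundamental group, so $\bdy N$ contains no sphere and $\chi(X) \leq 0$. Since $\sigma(X) \leq 1$, we get $\chi(X) = 0$, and $\bdy N$ consists of tori. As all links are compact, $G$ contains no parabolic, hence no $\Z^2$. So $\bdy N$ is compressible, and $N$ is a solid torus.
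\end{proof}

Let $X$ be an infinite cell. Choose coordinates so that its stabilizer is generated by $g(z) = \lambda z$, with $|\lambda| > 1$. Then $X$ contains the axis of $g$, and is the convex hull of finitely many $g$--orbits in $\C^* = \C \setminus \{0\}$.

If $\lambda$ is not a positive real number, the shadow of $X$ is all of $\C$. If $\lambda > 0$, it is a closed convex cone. This cone cannot have angle less than $\pi$, for then the axis would be an edge of $X$, whereas edges join parabolic fixed points. So the shadow is $\C$ or a half-plane.

An infinite face is invariant under a power of $g$, so it contains the axis. Thus $X$ has an infinite face exactly when its shadow is a half-plane. In both cases, the shadows of the finite faces miss $0$, and tile the rest of the shadow of $X$. Hence $p(X) \geq 1$. In the half-plane case $p(X) \geq 2$, because $g$ preserves both boundary rays, and a convex polygon missing $0$ cannot meet both. Together with \eqref{Eqn:Budget}, this proves (d).

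The axis lies in the interior of $X$, or in the interior of its only infinite face. It follows that distinct translates of the axis are disjoint, which proves (c). It remains to prove (b).

\begin{claim}
There is only one orbit of infinite cells.
\end{claim}

\begin{proof}
Otherwise, \eqref{Eqn:Budget} implies that there are two orbits, each with $p(X) = 1$ and no infinite face, and that all finite cells are tetrahedra. For each orbit, the torus $\C^*/G$ is tiled by one polygon, with vertices of valence at least $3$. This polygon is a quadrilateral or a hexagon, with opposite sides identified. The two polygons are not triangles, so they are glued to each other in $M$. The gluing takes opposite sides to opposite sides. So each of their sides is surrounded by only two sectors, whereas a corner edge has at least three.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Structure}, and hence of Theorem~\ref{Thm:SolidTorus}. \qed

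\smallskip

For the next two sections, we keep $\DD$, $X$, $G$, $\gamma$, and $g(z) = \lambda z$ as above. We orient $\gamma$ so that $\infty$ is the forward endpoint of the axis. Let $V \subset \C^*$ be the vertex set of $X$, and let $\theta = \arg \lambda$.

\section{Cores with irrational rotation}\label{Sec:Irrational}

In this section, $\theta/2\pi$ is irrational. In particular, every face of $X$ is finite.

\begin{lem}\label{Lem:Spin}
Let $1 < \mu < 2$, and let $\eta \colon V \to (0, \infty)$ satisfy $\eta(\lambda z) = |\lambda|^\mu \eta(z)$. Extend the height $-\eta$ by zero at $0$ and $\infty$. Then the subdivision by $-\eta$ is a $G$--invariant, locally finite tiling of $X$ minus its axis, by finitely many orbits of ideal polyhedra with vertices in $V \cup \{\infty\}$.

The shadows of the polyhedra with vertex $\infty$ cover $\C^*$. There is a convex function $\varphi$ on $\C$, with $\varphi(0) = 0$, that is affine on the shadow of each such polyhedron and equals $\eta$ at its vertices in $V$.
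\end{lem}

\begin{proof}
We write $\lesssim$ for an inequality that holds up to a constant factor depending only on $\eta$. Since $\eta(z)$ is comparable to $|z|^\mu$, the extended height is continuous. The element $g$ multiplies it by a positive constant, so the subdivision is $G$--invariant.

A supporting functional $L$, written as in \eqref{Eqn:Linear}, has $K, c \geq 0$ and
\[
\eta(z) + K|z|^2 + \xi \cdot z + c \geq 0 \qquad \text{for all } z \in V.
\]
Since the rotation is irrational, for every $r > 0$ there is a $z \in V$ with $r \leq |z| \lesssim r$ and $\xi \cdot z \leq -\frac12 |\xi| |z|$. Hence
\begin{equation}\label{Eqn:Slope}
|\xi| \, r \lesssim r^\mu + K r^2 + c \qquad \text{for all } r > 0.
\end{equation}
Suppose $L$ has a contact point $z_0 \in V$. After applying a power of $g$ and rescaling $L$, we may assume $1 \leq |z_0| < |\lambda|$. Then $1 + K + c \lesssim |\xi|$. In particular $\xi \neq 0$, so letting $r \to 0$ in \eqref{Eqn:Slope} shows that $c > 0$. Thus $0$ is not a contact point. Taking $r$ in \eqref{Eqn:Slope} to be a large constant absorbs the term $c$, and gives $|\xi| \lesssim 1 + K$. Any contact point $z \in V$ with $|z| \geq 1$ therefore satisfies
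\[
(1 + K)|z|^\mu \lesssim \eta(z) + K|z|^2 \leq |\xi| |z| \lesssim (1 + K)|z|,
\]
so $|z| \lesssim 1$.

We conclude that the moduli of the contact points of $L$ in $V$ have uniformly bounded ratios. So the contact sets that meet $V$ are finite, and fall into finitely many $G$--orbits. Their points in $V$ satisfy $\xi \cdot z < 0$, so their hulls have compact shadows missing $0$. Hence these hulls miss the axis, and each compact subset of $\C^*$ meets only finitely many of their shadows. All other contact sets lie in $\{0, \infty\}$. This proves the first assertion.

The top of the vertical line over any $z \in \C^*$ must now lie in a polyhedron with vertex $\infty$. Such a polyhedron has $K = 0$, so $-L$ is an affine function that is at most $\eta$ on $V$, with equality at the vertices of the polyhedron. Take $\varphi$ to be the supremum of all affine functions that are at most $\eta$ on $V$.
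\end{proof}

The next step is to choose $\eta$ so that this subdivision extends to the rest of $M$.

\begin{prop}\label{Prop:Irrational}
If $\theta/2\pi$ is irrational, then $M$ has infinitely many geometric triangulations spun about $\gamma$.
\end{prop}

\begin{proof}
For each $\mu$, we set up a linear system. The unknowns are a height $h$ on $V$ with $h(\lambda z) = |\lambda|^\mu h(z)$, and a height modulo linear heights on one finite cell from each orbit. For each orbit of faces, choose a representative $P$, and choose elements of $\Gamma$ carrying the preferred cells to the two cells adjacent to $P$. The equations say that the two transported heights agree on $P$, modulo linear heights.

Let the torus $\bdy X/G$ have $v$ vertices, $e$ edges, and $p$ faces, so that $v - e + p = 0$. As in \eqref{Eqn:Ge}, the cell $X$ has surplus
\[
v - \tfrac12(2e - 3p) = \tfrac12 p > 0,
\]
and the finite cells have non-negative surplus. So the system has a nonzero solution for every $\mu$.

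When $\mu = 1$, a solution defines an element of $H(\DD)$. This element is nonzero if the solution is, since no nonzero linear functional is $g$--invariant. By Theorem~\ref{Thm:Structure}(a), the solutions for $\mu = 1$ are therefore the multiples of $\one$. The coefficients of the system are continuous in $\mu$, so solutions of norm one can accumulate only on this line as $\mu \to 1$. After rescaling, we obtain solutions that converge to $-\one$ as $\mu \downarrow 1$. Write the height on $V$ as $-\eta_\mu$. Then $\eta_\mu > 0$ for $\mu$ near $1$.

Subdivide $X$ by Lemma~\ref{Lem:Spin}, subdivide the finite cells by their heights, and extend equivariantly. Heights on adjacent cells agree up to a positive factor and a linear height, so the subdivisions match across faces. This is a polyhedral decomposition spun about $\gamma$. By Lemma~\ref{Lem:Ge}, it is subdivided by a spun triangulation $\TT_\mu$.

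Suppose that one triangulation $\TT$ occurs for a sequence $\mu_n \downarrow 1$. The shadows of its tetrahedra with vertex $\infty$ triangulate $\C^*$. The convex functions $\varphi_n$ of Lemma~\ref{Lem:Spin} are the piecewise affine interpolations of $\eta_{\mu_n}$ on this fixed triangulation. They converge to a convex function $\varphi$, which is positive on $\C^*$, affine on each triangle, and satisfies $\varphi(0) = 0$ and $\varphi(\lambda z) = |\lambda| \varphi(z)$.

Now $\varphi(z)/|z|$ descends to a continuous function on the torus $\C^*/G$. By convexity, it is non-decreasing along the radial flow. Every forward orbit of this flow is dense, so the function is constant. But a positive multiple of $|z|$ is not affine on any triangle. This contradiction shows that infinitely many of the $\TT_\mu$ are distinct.
\end{proof}

\section{Cores with rational rotation}\label{Sec:Rational}

In this section, $\theta/2\pi$ is rational. Let $q \geq 1$ be minimal such that $\Lambda = \lambda^q$ is a positive real number. We also write $\Lambda$ for the map $g^q$. The set $V$ now lies on finitely many rays from $0$.

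\begin{define}
A \emph{wedge} is the closed convex hull of finitely many $\Lambda$--orbits in $V$ that lie in a sector of angle less than $\pi$, but not on a single ray. Its $\Gamma$--translates are also called wedges. A wedge has the axis as an edge, and its stabilizer is $\langle \Lambda \rangle$. Its boundary consists of two vertical \emph{flanks} and a \emph{floor} made of ideal polygons. The shadows of these polygons tile a sector, minus its apex.

A \emph{wedge decomposition} is a $\Gamma$--invariant, face-to-face tiling of $\Hth$ that refines $\DD$, and consists of finitely many orbits of wedges and of ideal polyhedra with parabolic vertices.
\end{define}

Coning the floor of each wedge to the forward endpoint of its axis turns a wedge decomposition into a polyhedral decomposition spun about $\gamma$.

\begin{lem}\label{Lem:Wedges}
Let $Y$ be a wedge, and $h$ a $\Lambda$--invariant height on its parabolic vertices. Alternatively, let $Y = X$ and $h = -\one$. Extend $h$ by zero at $0$ and $\infty$. Then $h$ subdivides $Y$ into finitely many $\Lambda$--orbits of wedges and of ideal polyhedra with vertices in $V$. At least one wedge occurs.
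\end{lem}

\begin{proof}
The extended height is continuous, since $h(z)/|z|$ is constant on each $\Lambda$--orbit. A supporting functional has $K, c \geq 0$, and its contact points in $V$ are the zeros of the non-negative function
\[
\frac{\xi \cdot z - h(z)}{|z|} + \Big( K|z| + \frac{c}{|z|} \Big).
\]
The first term is constant on each orbit, so a contact point minimizes the second term on its orbit. The contact points also lie in an open half-plane bounded by a line through $0$. This is clear if $Y$ is a wedge, and holds for $Y = X$ because $h < 0$.

If $K = c = 0$, the contact set is $\{0, \infty\}$ together with a union of orbits, and its hull is a wedge whenever it is $3$--dimensional. If exactly one of $K, c$ is positive, the second term attains no minimum, so there is no contact point in $V$. If both are positive, all contact points have modulus within a factor $\Lambda$ of $\sqrt{c/K}$. So there are finitely many orbits of contact sets. The hulls of those of the last type are locally finite and miss the axis, so a wedge must occur.
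\end{proof}

\begin{lem}\label{Lem:FewFaces}
There is a wedge decomposition in which either
\begin{enumerate}[$(i)$]
\item some wedge has one $\Lambda$--orbit of floor faces, or
\item every wedge has two $\Lambda$--orbits of floor faces, and every polyhedron is a tetrahedron.
\end{enumerate}
\end{lem}

\begin{proof}
Subdividing all cells of $\DD$ by $-\one$ gives a wedge decomposition, by Lemma~\ref{Lem:Wedges}. We refine it as in the proof of Lemma~\ref{Lem:Ge}. On wedges and their flanks we use only invariant heights, modulo the invariant linear heights $\xi \cdot z$.

Modulo $\Lambda$, the floor of a wedge is an annulus. Let it have $v$ vertices, $e$ edges, and $p$ faces, with $k$ vertices on its boundary. The wedge gives $v - 2$ unknowns. Its floor faces give $2e - k - 3p$ equations, and its two flanks give $k - 2$. Since $v - e + p = 0$, its surplus is
\[
(v - 2) - \tfrac12 (2e - 3p - 2) = \tfrac12 (p - 2).
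\]
By Lemma~\ref{Lem:Wedges}, a nonzero solution gives a strictly finer wedge decomposition, which still contains a wedge. When a wedge is subdivided, the new wedges have fewer orbits of vertices. When a polyhedron is subdivided, the pieces have fewer vertices. So the process stops. At that point the total surplus is at most $0$, which forces (i) or (ii).
\end{proof}

Consider a spun triangulation that subdivides a wedge decomposition. A \emph{ladder} is a $\Lambda$--invariant family of tetrahedra in one wedge, all with vertex $\infty$, whose shadows triangulate the sector between two rays $a$ and $b$, with all vertices on these rays. Each triangle has exactly one side $[x, x']$ along a ray. We call it an \emph{$a$--triangle} or a \emph{$b$--triangle} accordingly, and define its \emph{mass} to be $|x||x'|$. The triangles are ordered outward from $0$. The ladder is \emph{sorted} if every $b$--triangle has smaller mass than each $a$--triangle that comes after it.

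Suppose a $b$--triangle $(x, y, y')$ is followed immediately by an $a$--triangle $(x, y', x')$. The circle through $x, y, y'$ meets the ray $a$ at the points of modulus $|x|$ and $|y||y'|/|x|$. Since $|x'| > |x|$, we get the following test:
\begin{equation}\label{Eqn:Circle}
x' \text{ lies outside, on, or inside this circle as } |x||x'| - |y||y'| \text{ is } > 0,\ = 0,\ \text{or } < 0.
\end{equation}

\begin{lem}\label{Lem:Ladder}
A spun triangulation containing a sorted ladder begins an infinite sequence of spun triangulations, each obtained from the previous one by a geometric $2$--$3$ move.
\end{lem}

\begin{proof}
Choose a $b$--triangle followed immediately by an $a$--triangle, labeled as above. Their union is a strictly convex quadrilateral, and $x'$ lies outside the circle through $x, y, y'$ by \eqref{Eqn:Circle}. So the geodesic from $y$ to $x'$ pierces the ideal triangle $(\infty, x, y')$. We may therefore replace the two tetrahedra by the three non-degenerate tetrahedra
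\[
(\infty, x, y, x'), \qquad (\infty, x', y, y'), \qquad (x, x', y, y').
\]
The two old tetrahedra lie in one wedge and in different $\Lambda$--orbits, so they are distinct in $M$. Hence the move can be made equivariantly. The first two new tetrahedra replace the old ones in the ladder. The masses are unchanged, and the $a$--triangle now comes before the $b$--triangle. So the ladder remains sorted, and we can repeat.
\end{proof}

\begin{prop}\label{Prop:Rational}
If $\theta/2\pi$ is rational, then $M$ has infinitely many geometric triangulations spun about $\gamma$.
\end{prop}

\begin{proof}
Start with the wedge decomposition of Lemma~\ref{Lem:FewFaces}. By Lemma~\ref{Lem:Ladder}, it suffices to subdivide it into a spun triangulation containing a sorted ladder.

We begin with an observation. Suppose that a boundary ray of a wedge meets the shadows of only one orbit of floor faces. A face $P$ in that orbit has a side $[x, \Lambda x]$ along the ray. The only faces at $\Lambda x$ are $P$ and $\Lambda P$, so they share a side $[\Lambda x, \Lambda y]$. Thus $P$ contains the ideal trapezoid $(x, \Lambda x, \Lambda y, y)$. Cut this trapezoid along either diagonal, and cone its $\Lambda$--translates to $\infty$. By \eqref{Eqn:Circle}, the two halves of the trapezoid have equal mass. So we get a ladder, which is sorted if we name the rays so that the inner half is an $a$--triangle.

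In case (i) of Lemma~\ref{Lem:FewFaces}, the observation applies to both boundary rays of some wedge, so $P$ is equal to the trapezoid. Cone all the wedges, and apply Lemma~\ref{Lem:Ge}. The pyramid over $P$ is cut into two tetrahedra, which give a sorted ladder.

From now on, assume case (ii). Every non-triangular floor face then has a wedge on both sides. So we may triangulate these faces in any $\Gamma$--invariant manner, and cone all the wedges to obtain a spun triangulation. Fix a wedge $Y \subset X$, with boundary rays $a$ and $b$. If one of its two orbits of floor faces misses $a$ or $b$, the observation applies. We triangulate $P$ so that the trapezoid is a union of two triangles, and we are done.

Otherwise, every floor face of $Y$ meets both rays. Then the two orbits alternate, all vertices lie on the rays, and each face is a triangle or a quadrilateral. Any choice of diagonals gives a ladder. Since $Y$ is convex, \eqref{Eqn:Circle} shows that the masses are non-decreasing outward, with equality only for the two halves of a quadrilateral. So the ladder is sorted if, in each quadrilateral, the inner half is an $a$--triangle. We can choose the diagonals in this way, except possibly in the situation ruled out by the next claim.

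\begin{claim}
The floor of $Y$ does not consist of two $\Lambda$--orbits of quadrilaterals $Q, Q'$ that lie in the same $\Gamma$--orbit.
\end{claim}

Suppose $\psi \in \Gamma$ satisfies $\psi(Q) = Q'$. Then $\psi$ does not preserve $Y$, so $\psi(Y)$ lies below the hemisphere containing $Q'$. Every wedge in $X$ contains the axis of $X$, so $\psi(Y)$ is not in $X$. Hence $Q'$ lies in a finite face $P'$ of $X$. Likewise $Q$ lies in a finite face $P$, and $\psi(P) = P'$. Call the sides of $Q$ and $Q'$ that join the two rays \emph{rungs}. Consecutive quadrilaterals are not coplanar, so the rungs are corner edges of $X$. They form at most two $G$--orbits.

Suppose that $\psi$ takes the rungs of $Q$ to the rungs of $Q'$. Then every sector of $\DD$ around a rung is a translate of a sector of $X$ at a rung. Since edges have trivial stabilizers, there are at most two such sectors. This is impossible at a corner edge.

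Otherwise, $\psi$ takes the rungs of $Q$ to the other two sides of $Q'$. Then all four sides of $Q'$ are sides of $P'$, so $P' = Q'$ and $P = Q$. These faces lie in different $G$--orbits, because $P$ has trivial stabilizer and $\psi \notin G$. By Theorem~\ref{Thm:Structure}(d), they represent all the finite faces of $X$. So the $G$--translates of the sector between $a$ and $b$ tile the shadow of $X$. As the sector has angle less than $\pi$, this forces $b = g^j(a)$ for some $j$.

Let $x, x', \Lambda x$ be consecutive vertices on $a$, and set $m = |x||x'|$. The masses of the sides along $a$ form the set $m\Lambda^{\Z}$. By \eqref{Eqn:Circle}, so do the masses of the sides along $b$. But $g^j$ multiplies masses by $|\lambda|^{2j}$. Hence $q$ divides $2j$, so $\lambda^j$ is real and $b = \pm a$. This contradiction proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
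Suppose that conclusion (1) fails. By Theorem~\ref{Thm:Structure}, $M$ has one cusp and contains a convex solid torus about a simple closed geodesic $\gamma$. Depending on the rotation angle, Proposition~\ref{Prop:Irrational} or Proposition~\ref{Prop:Rational} gives infinitely many geometric triangulations spun about $\gamma$.
\end{proof}

Theorem~\ref{Thm:SolidTorus} describes what any orientable counterexample to Conjecture~\ref{Conj:Infinite} must look like. Example~\ref{Exa:Sister} shows that this structure does occur, and that it is not enough to make a counterexample, since the figure--$8$ knot complement satisfies the conjecture \cite{DaddDuan}. The sister manifold is the natural place to test whether spinning can always be avoided.

\begin{thebibliography}{99}

\bibitem{BartScannell}
Anneke Bart and Kevin~P. Scannell.
\newblock A note on stamping.
\newblock {\em Geom. Dedicata}, 126:283--291, 2007.

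\bibitem{BST}
Biplab Basak, Mangaldeep Saha, and Ayushi Trivedi.
\newblock Topological insights and combinatorial frameworks for twist knot complements.
\newblock arXiv:2610.39593, 2026.

\bibitem{Benway}
Ian Benway.
\newblock On isolated geometric triangulations.
\newblock arXiv:2509.01627, 2025.

\bibitem{Bonsante}
Francesco Bonsante.
\newblock Flat spacetimes with compact hyperbolic Cauchy surfaces.
\newblock {\em J. Differential Geom.}, 69(3):441--521, 2005.

\bibitem{DaddDuan}
Blake Dadd and Aochen Duan.
\newblock Constructing infinitely many geometric triangulations of the figure eight knot complement.
\newblock {\em Proc. Amer. Math. Soc.}, 144(10):4545--4555, 2016.

\bibitem{DRS}
Jes\'us~A. De~Loera, J\"org Rambau, and Francisco Santos.
\newblock {\em Triangulations: Structures for Algorithms and Applications}.
\newblock Springer, 2010.

\bibitem{EP}
David B.~A. Epstein and Robert~C. Penner.
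\newblock Euclidean decompositions of noncompact hyperbolic manifolds.
\newblock {\em J. Differential Geom.}, 27(1):67--80, 1988.

\bibitem{FillastreSeppi}
Fran\c{c}ois Fillastre and Andrea Seppi.
\newblock Generalization of a formula of Wolpert for balanced geodesic graphs on closed hyperbolic surfaces.
\newblock arXiv:1711.03429, 2017.

\bibitem{FG}
David Futer and Fran\c{c}ois Gu\'eritaud.
\newblock From angled triangulations to hyperbolic structures.
\newblock In {\em Interactions between hyperbolic geometry, quantum topology and number theory}, Contemp. Math. 541, pages 159--182. Amer. Math. Soc., 2011.

\bibitem{FHH}
David Futer, Emily Hamilton, and Neil~R. Hoffman.
\newblock Infinitely many virtual geometric triangulations.
\newblock {\em J. Topol.}, 15(4):2352--2388, 2022. arXiv:2102.12524.

\bibitem{FPS}
David Futer, Jessica~S. Purcell, and Saul Schleimer.
\newblock Hyperbolic manifolds without positive spun triangulations.
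\newblock arXiv:2607.08473, 2026.

\bibitem{Ge}
Huabin Ge.
\newblock Geometric ideal triangulations of hyperbolic $3$-manifolds.
\newblock arXiv:2609.27635, 2026.

\bibitem{GS}
Fran\c{c}ois Gu\'eritaud and Saul Schleimer.
\newblock Canonical triangulations of Dehn fillings.
\newblock {\em Geom. Topol.}, 14(1):193--242, 2010.

\bibitem{LST}
Feng Luo, Saul Schleimer, and Stephan Tillmann.
\newblock Geodesic ideal triangulations exist virtually.
\newblock {\em Proc. Amer. Math. Soc.}, 136(7):2625--2630, 2008.

\bibitem{Mess}
Geoffrey Mess.
\newblock Lorentz spacetimes of constant curvature.
\newblock {\em Geom. Dedicata}, 126:3--45, 2007.

\bibitem{Monroe}
Casandra~D. Monroe.
\newblock Branched bending in finite-volume hyperbolic manifolds.
\newblock arXiv:2604.22004, 2026.

\bibitem{Thurston}
William~P. Thurston.
\newblock The geometry and topology of three-manifolds.
\newblock Princeton lecture notes, 1980.

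\end{thebibliography}

\end{document}
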